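\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Identification of beliefs with a minimal report}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent An agent with state-dependent utility distorts her answer to a proper scoring rule. With two states, one additional choice is known to reveal the direction of the distortion. We show that one additional choice, from a suitable menu, reveals the beliefs themselves, for any number $n$ of states. The agent picks a matrix with orthonormal rows, and its kernel tells us how to correct her original answer. Altogether she reports $(n-1)(n+2)/2$ numbers, whereas identification by proxy uses at least $n(n-1)$. We then prove that this count is optimal: no mechanism in which the agent's report varies continuously with her type identifies beliefs with fewer numbers, even if the type is known to lie in an arbitrarily small open set.
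\end{abstract}

\section{Introduction}

People often care about the events that they are asked to forecast. A voter may value a prize more if her party wins, and an investor may value it more if her company fails. A scoring rule then measures the product of a probability and a stake, and no choice among ordinary bets can separate the two factors \citep{KadaneWinkler1988}. Two voters who report different probabilities may therefore hold the same beliefs.

\citet{Tsakas2021} proposed a remedy for two states. Suppose that the analyst controls an \emph{influential action}, such as a campaign donation, which is known to raise the probability of one state. After the usual elicitation, the agent chooses between two lotteries that tie the prize to this action. His Theorem 1 shows that her choice reveals whether the reported probability is above or below the actual one. It does not reveal by how much. In later work, \citet{Tsakas2022,Tsakas2025} obtained full identification on any finite state space. He replaces the usual elicitation by questions about a \emph{proxy}, for instance a randomized influential action, conditional on each state. With $n$ states the proxy must take at least $n$ values, so the agent reports at least $n(n-1)$ numbers.

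The case for both methods rests on how little data they need. It is thus natural to ask for the smallest amount of data that identifies beliefs. We answer this question for every $n$.

Our first result keeps the design of \citet{Tsakas2021}, namely a standard scoring rule followed by one choice among lotteries, and obtains full identification (Theorem \ref{T:identification}). The lotteries are indexed by the $(n-1)\times n$ matrices with orthonormal rows. The kernel of the chosen matrix is spanned by the reciprocals of the agent's stakes, which is what we need to correct her report. The analyst does not have to know in which direction the actions move beliefs, and the agent may care about the actions themselves. The only condition on beliefs is a rank condition, without which identification is impossible. The two answers together consist of
\begin{equation}\label{EQ:dstar}
d_n:=(n-1)+\frac{n(n-1)}{2}=\frac{(n-1)(n+2)}{2}
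\end{equation}
numbers. For $n=2,3,4,10$ this gives $2,5,9,54$, against $2,6,12,90$ for the proxy method.

One might hope to do better. The usual report and the relative stakes amount to only $2(n-1)$ numbers, and they determine the beliefs. Our second and main result says that this hope fails for all $n\geq3$, and that $d_n$ is the exact minimum for all $n\geq2$ (Theorem \ref{T:minimal}). The bound covers arbitrary payments, any finite number of actions, sequential questions, and mechanisms that let the agent choose the action. We only require that her report depend continuously on her type. Some such requirement is unavoidable, since a single real number can encode any finite list of them.

That actions which affect the state can identify beliefs in principle goes back to the moral hazard approach of \citet{Dreze1987} and \citet{DrezeRustichini1999}. \citet{Lu2019} uses information in a similar role, and \citet{Karni1999} and \citet{JaffrayKarni1999} give elicitation procedures under other restrictions on utility. Our rank condition is the one in \citet{Tsakas2025}, and the fair coin in our lotteries is taken from \citet{Tsakas2021}. The optimization problem that we hand to the agent is the classical orthogonal Procrustes problem \citep{Schonemann1966}. To our knowledge, it has not been used for elicitation before.

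Counting real-valued messages is a long tradition in mechanism design \citep{MountReiter1974}, where incentives are known to raise the count \citep{ReichelsteinReiter1988}. For scoring rules, the count is called elicitation complexity \citep{Lambert2008,FrongilloKash2021}. A system of linear conditions that characterizes a vector need not be the first-order condition of any score \citep[see, e.g.,][]{Dimitriadis2020}, and this is the source of our lower bound. The closest result of this kind is due to \citet{Jia2026}, who determines the complexity of central moments. Like us, he studies the sets on which a convex value function is affine, and passes to dual variables. His target and his dimension argument are different, and his bounds assume that reports are characterized by linear equations, or are smooth, or are definable. Ours needs only continuity.

Section \ref{S:background} sets up the model. Section \ref{S:mechanism} presents the mechanism, and Section \ref{S:minimal} proves that it is minimal. Section \ref{S:discussion} deals with finite menus, general proxies, and departures from expected utility.

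\section{Background}\label{S:background}

\subsection{State-dependent utility and influential actions}

Let $\Theta=\{1,\dots,n\}$ with $n\geq2$, and write $k:=n-1$. An act assigns a lottery over money to each state. The analyst controls a finite set $A$ of actions, including a default action $a_0$. If $a$ is taken, the agent holds a full-support belief $\mu_a$ over $\Theta$. We want to learn her \emph{actual belief} $\mu:=\mu_{a_0}$.

The agent maximizes expected utility. Her utility from the payment $x$, at state $\theta$ and under action $a$, is
\begin{equation}\label{EQ:utility}
u_\theta(x)+c_\theta(a),
\end{equation}
where each $u_\theta$ is strictly increasing. \citet{Tsakas2021} has $n=2$ and $c=0$. Beliefs and utilities, which together form the agent's \emph{type}, are unknown to the analyst. We fix a prize and normalize it to $1$. The agent's \emph{stake} at $\theta$ is $\gamma_\theta:=u_\theta(1)-u_\theta(0)>0$, and
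\[
W_{a\theta}:=\mu_a(\theta)\gamma_\theta
\]
is the value to her of winning the prize at $\theta$, given action $a$.

A type is \emph{spanning} if the beliefs $(\mu_a)_{a\in A}$ span $\R^n$. With two states, this just says that some action changes the belief. The condition cannot be avoided \citep[cf.][Theorem 1]{Tsakas2025}. If it fails, take $z\neq0$ orthogonal to every $\mu_a$, and a small $\varepsilon>0$. Multiply each $\mu_a(\theta)$ by $1+\varepsilon z_\theta$, and divide $u_\theta$ and $c_\theta$ by the same number. The new type has a different actual belief, but the same preferences over all lotteries over actions and acts.

\subsection{Proper scoring rules}

A binarized scoring rule \citep{HossainOkui2013} asks for a probability vector $r$, and pays the prize with probability $\pi_r(\theta)$ at state $\theta$, and nothing otherwise. It is \emph{proper} if, for every probability vector $q$, the unique maximizer of $\sum_\theta q_\theta\pi_r(\theta)$ is $r=q$. Under the default action, the agent's expected utility from $r$ is a constant plus $\sum_\theta\mu(\theta)\gamma_\theta\pi_r(\theta)$. Hence she reports the vector $p$ given by
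\begin{equation}\label{EQ:report}
p_\theta=\frac{\mu(\theta)\gamma_\theta}{\sum_{\theta'}\mu(\theta')\gamma_{\theta'}}.
\end{equation}
To recover $\mu$ from $p$, we need the stakes up to a common factor.

\section{Identifying the actual beliefs}\label{S:mechanism}

Take $k$ actions $a_1,\dots,a_k$ besides the default, and abbreviate $\mu_i:=\mu_{a_i}$ and $W_{i\theta}:=W_{a_i\theta}$ for $i=0,\dots,k$. Let
\[
\mathcal{Q}:=\{Q\in\R^{k\times n}:QQ^\top=I\}
\]
be the set of matrices with orthonormal rows. It is a compact manifold of dimension $kn-k(k+1)/2=n(n-1)/2$, and all entries of its elements lie in $[-1,1]$. Each $Q\in\mathcal{Q}$ defines a lottery $L_Q$ as follows. Draw $i\in\{1,\dots,k\}$ uniformly, and toss a fair coin.
\begin{itemize}
\item On heads, take $a_i$, and pay the prize at state $\theta$ with probability $(1+Q_{i\theta})/2$.
\item On tails, take $a_0$, and pay the prize at state $\theta$ with probability $(1-Q_{i\theta})/2$.
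\end{itemize}
The distribution of the action is the same for all $Q$, so the agent cannot affect the state.

The \emph{orthogonal mechanism} has two tasks. The agent answers a proper binarized scoring rule, and she chooses a lottery $L_Q$. Another fair coin then determines which task is carried out. If it is the first one, the default action is taken.

\begin{theorem}\label{T:identification}
Suppose that $\mu_0,\dots,\mu_k$ are linearly independent. Then the agent has a unique optimal answer $(p,Q)$ to the orthogonal mechanism. The kernel of $Q$ is spanned by a strictly positive vector $v$, and for any such vector
\begin{equation}\label{EQ:formula}
\mu(\theta)=\frac{p_\theta v_\theta}{\sum_{\theta'}p_{\theta'}v_{\theta'}}\qquad\text{for all }\theta\in\Theta.
\end{equation}
\end{theorem}

\begin{proof}
Expected utility is the average of the expected utilities from the two tasks, so the agent solves them separately. The first one yields \eqref{EQ:report}. For the second, define the $k\times n$ matrix
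\begin{equation}\label{EQ:D}
D_{i\theta}:=W_{i\theta}-W_{0\theta}=\bigl(\mu_i(\theta)-\mu_0(\theta)\bigr)\gamma_\theta.
\end{equation}
It has rank $k$ by linear independence. Since each belief sums to one, its kernel is spanned by $(1/\gamma_1,\dots,1/\gamma_n)$.

The terms $u_\theta(0)$ and $c_\theta(a)$ contribute the same amount to every $L_Q$. So, up to a constant, the expected utility of $L_Q$ is
\[
\frac{1}{2k}\sum_{i=1}^k\sum_{\theta}\Bigl(W_{i\theta}\frac{1+Q_{i\theta}}{2}+W_{0\theta}\frac{1-Q_{i\theta}}{2}\Bigr)=\text{constant}+\frac{1}{4k}\langle D,Q\rangle,
\]
where $\langle D,Q\rangle:=\tr(DQ^\top)$. Let $P:=(DD^\top)^{1/2}$, which is positive definite, and let $Q^*:=P^{-1}D\in\mathcal{Q}$. For every $Q\in\mathcal{Q}$,
\[
\langle D,Q^*\rangle-\langle D,Q\rangle=\tr P-\tr(PQ^*Q^\top)=\tfrac12\tr\bigl(P(Q^*-Q)(Q^*-Q)^\top\bigr),
\]
and this is positive unless $Q=Q^*$. Thus the agent chooses $Q^*$. Its kernel equals that of $D$, so $v_\theta$ is proportional to $1/\gamma_\theta$. Now \eqref{EQ:formula} follows from \eqref{EQ:report}.
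\end{proof}

\begin{example}\label{EX:voter}
Let state $1$ be the victory of a voter's favorite candidate and state $2$ his defeat, and let $a_1$ be a donation to his campaign. Here $Q=(q_1,q_2)$ is a point on the unit circle, and \eqref{EQ:formula} becomes
\[
\frac{\mu(1)}{\mu(2)}=\frac{p_1}{p_2}\cdot\frac{|q_2|}{|q_1|}.
\]
If the voter reports $p_1=4/7$ and chooses $Q=(4/5,-3/5)$, her actual belief is $\mu(1)=1/2$. From $q_1>0$ we also learn that she expects the donation to help. The two lotteries of \citet{Tsakas2021} are obtained by using the vectors $(1,1)$ and $(-1,-1)$ in the definition of $L_Q$. The choice between them reveals only the sign of $q_1+q_2$.
\end{example}

\begin{remark}\label{REM:random}
The analyst may have more than $n$ actions, and know only that the type is spanning. She can then let $a_1,\dots,a_k$ be lotteries over $A$, with weights drawn independently from a density and announced to the agent. The determinant of $(\mu_0,\dots,\mu_k)$ is a nonzero polynomial in the weights, so Theorem \ref{T:identification} applies with probability one.
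\end{remark}

\begin{remark}
The additive form \eqref{EQ:utility} matters. If action $a$ could multiply $u_\theta$ by an unknown factor $\beta_a>0$, nothing could be learned about $\mu$. Indeed, take $c=0$ and any strictly positive $z\in\R^n$. Preferences do not change when $\mu_a(\theta)$, $\beta_a$ and $u_\theta$ are replaced by $\mu_a(\theta)z_\theta/(\mu_a\cdot z)$, $\beta_a(\mu_a\cdot z)$ and $u_\theta/z_\theta$.
\end{remark}

\section{The minimal size of a report}\label{S:minimal}

A \emph{mechanism} consists of a set $R$ of reports and, for each $r\in R$, a lottery over pairs of an action and an act, with finite expected payments. The report may affect which action is taken. A sequential questionnaire whose rules are known to the agent is also a mechanism, with $r$ the list of her answers.

For a lower bound, it is enough to consider \emph{linear} types, for which $u_\theta(x)=\gamma_\theta x$ and $c=0$. We give them the Euclidean topology of $((\mu_a)_{a\in A},\gamma)$. The expected utility of a linear type from report $r$ is
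\begin{equation}\label{EQ:linear}
\sum_{a,\theta}X_{a\theta}(r)W_{a\theta},
\end{equation}
where $X_{a\theta}(r)$ is the probability of $a$ times the expected payment given $a$ and $\theta$.

\begin{definition}\label{DEF:numbers}
A mechanism \emph{identifies beliefs with $d$ numbers} on a set $U$ of linear types if the following conditions hold.
\begin{itemize}
\item[(i)] No report is optimal for two types in $U$ that have different actual beliefs.
\item[(ii)] $R$ is a topological space in which every point has a neighborhood homeomorphic to a subset of $\R^d$.
\item[(iii)] Some continuous map $\rho:U\to R$ assigns an optimal report to each type.
\end{itemize}
\end{definition}

Nothing is assumed about the function $X$, and optimal reports need not be unique. In the orthogonal mechanism, $R$ is the product of the simplex and $\mathcal{Q}$, and the optimal answer is continuous in the type. So this mechanism identifies beliefs with $d_n$ numbers on the set of all linear types covered by Theorem \ref{T:identification}.

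\begin{theorem}\label{T:minimal}
Let $U$ be a nonempty open set of linear spanning types. If a mechanism identifies beliefs on $U$ with $d$ numbers, then $d\geq(n-1)(n+2)/2$.
\end{theorem}

Here is the idea. The agent's maximal utility is a convex function of $W$, and it is affine between any two types who send the same report. We will find a $d_n$-dimensional family of types, built from skew-symmetric matrices, in which types with the same belief lie on lines that twist around each other. A convex function cannot be affine along such a line at every point. But a report with fewer than $d_n$ numbers would force it to be.

Let $h$ be a real-valued convex function on an open convex subset $O$ of a Euclidean space. A nondegenerate segment in $O$ is \emph{flat} if $h$ is affine on it. An affine function $\ell$ \emph{supports} $h$ at $w$ if $\ell\leq h$ and $\ell(w)=h(w)$. The set where $\ell=h$ is then convex, and it contains every flat segment with midpoint $w$. A point $w$ is \emph{exposed} if this set is $\{w\}$ for some supporting $\ell$. In particular, an exposed point is not the midpoint of a flat segment. Recall also that an affine function that supports the restriction of $h$ to an affine subspace extends to one that supports $h$ \citep[Theorem 23.9]{Rockafellar1970}.

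The first lemma is a variant of standard facts about convex envelopes.

\begin{lemma}\label{L:segments}
Suppose that $h$ has no exposed point. Let $C\subset O$ be a closed ball, and let $V$ be the concentric open ball of half the radius. Then there is $\delta>0$ such that every point of $V$ is the midpoint of a flat segment in $C$ of length at least $\delta$.
\end{lemma}

\begin{proof}
Let $N:=\dim O$ and fix $w\in V$. Consider the closed convex set
\[
\Gamma:=\conv\{(w',h(w')):w'\in\partial C\}+\bigl(\{0\}\times\R_+\bigr).
\]
Suppose that $(w,h(w))\notin\Gamma$. Since $w\in\conv\partial C$, strict separation gives an affine $\ell$ with $\ell\leq h$ on $\partial C$ and $\ell(w)>h(w)$. For small $\varepsilon>0$, the function $h-\ell-\varepsilon|\cdot-w|^2$ attains its minimum over $C$ at an interior point. At that point, a strictly convex quadratic touches $h$ from below on $C$. Its tangent plane exposes the point, a contradiction.

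So $(w,h(w))\in\Gamma$. By Carath\'eodory's theorem and convexity, $w=\sum_j\lambda_jw_j$ and $h(w)=\sum_j\lambda_jh(w_j)$, for at most $N+2$ points $w_j\in\partial C$ and positive weights that sum to one. A function that supports $h$ at $w$ must equal $h$ at every $w_j$, and hence on their convex hull. Some weight, say $\lambda_1$, is at least $1/(N+2)$. Then both points $w\pm(w_1-w)/(N+2)$ lie in this hull, and $|w_1-w|$ is at least half the radius of $C$.
\end{proof}

The next lemma is the heart of the proof. Let $\mathcal{S}$ be the space of skew-symmetric $k\times k$ matrices. For $K\in\mathcal{S}$ we have
\begin{equation}\label{EQ:skew}
y\cdot(I+K)y=|y|^2\qquad\text{for all }y\in\R^k.
\end{equation}
So $I+K$ is invertible, and we can define $\xi(K,b):=(I+K)^{-1}b$ for $b\in\R^k$.

\begin{lemma}\label{L:twist}
Let $\mathcal{A}$ be an affine subspace of $\mathcal{S}$, let $O$ be a nonempty open convex subset of $\mathcal{A}\times\R^k$, and let $h:O\to\R$ be convex. If $\xi$ is constant on every flat segment, then $h$ has an exposed point.
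\end{lemma}

\begin{proof}
We use induction on $\dim\mathcal{A}$. If it is zero, then $\xi$ is injective. So $h$ is strictly convex, and every point is exposed. Now let $\dim\mathcal{A}\geq1$, and suppose that $h$ has no exposed point.

\medskip\noindent\textsc{Step 1: Normalization.} Take $C$, $V$ and $\delta$ from Lemma \ref{L:segments}. Let $t$ be a nonconstant affine function of $K$ that vanishes at the center of $C$, and put $C_s:=C\cap\{t=s\}$. By induction, the restriction of $h$ to $V\cap\{t=0\}$ has an exposed point $w^\circ=(K^\circ,b^\circ)$. Extend the exposing function to one that supports $h$, and subtract it from $h$. Then $h\geq0$, and by convexity $w^\circ$ is the only zero of $h$ in $C_0$.

The substitution $(K,b)\mapsto(K,b-(I+K)\xi(w^\circ))$ is an affine bijection that preserves $t$ and shifts $\xi$ by a constant. So we may assume that $b^\circ=0$. This turns the balls into ellipsoids and changes $\delta$, which is harmless.

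There are $\tau>0$ and an open neighborhood $V_0$ of $w^\circ$ in $V\cap\{t=0\}$ such that
\begin{equation}\label{EQ:cross}
\text{every $w\in V_0$ is the midpoint of a flat segment from $C_{-\tau}$ to $C_\tau$.}
\end{equation}
Otherwise, a limit of segments from Lemma \ref{L:segments} would be a flat segment in $C_0$ with midpoint $w^\circ$. Then $h$ would vanish on it, which is impossible.

Apply \eqref{EQ:cross} to $w^\circ$. Both $h$ and $\xi$ vanish on the resulting segment, so its endpoints have the form $(K^-,0)\in C_{-\tau}$ and $(K^+,0)\in C_\tau$. Moreover, $(K^+,0)$ is the only zero of $h$ in $C_\tau$. This is because the midpoint of such a zero and $(K^-,0)$ is a zero in $C_0$, and so equals $w^\circ$. Note that $K^+\neq K^\circ$.

\medskip\noindent\textsc{Step 2: Two conjugate functions.} For $s\in\{0,\tau\}$ and $g\in\R^k$, let
\[
\varphi_s(g):=\max_{(K,b)\in C_s}\{g\cdot b-h(K,b)\},
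\]
and let $M_s(g)$ be the convex set of maximizers. The correspondence $M_s$ has a closed graph. The function $\varphi_s$ is finite and convex. It is nonnegative, because $h$ has a zero in $C_s$ with $b=0$. It is the conjugate of $f_s(b):=\min\{h(K,b):(K,b)\in C_s\}$, so
\begin{equation}\label{EQ:subdiff}
\partial\varphi_s(g)=\{b:(K,b)\in M_s(g)\text{ for some }K\},
\end{equation}
and its one-sided derivative in a direction $y$ is the maximum of $b\cdot y$ over this set \citep[Theorems 23.4 and 23.5]{Rockafellar1970}. Since $C_0$ contains $(K^\circ,b)$ for all small $b$, the sublevel sets of $\varphi_0$ are compact.

Suppose that $\varphi_0(g)=0$. Then $w^\circ\in M_0(g)$. As $h$ is affine on $M_0(g)$, we have $\xi=0$ on this set. Hence $b=0$ and $h=0$ there, that is, $M_0(g)=\{w^\circ\}$. By compactness, there is $\varepsilon>0$ such that $M_0(g)\subset V_0$ for all $g$ in the open set $G:=\{\varphi_0<\varepsilon\}$.

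Fix $g\in G$ and $w\in M_0(g)$. Since $w$ is interior to $C_0$ within $\{t=0\}$, the function $g\cdot b-\varphi_0(g)$ supports the restriction of $h$ to $\{t=0\}$ at $w$. So, for some $\kappa\in\R$, the function
\[
\ell(K,b):=g\cdot b-\varphi_0(g)+\kappa\,t(K)
\]
supports $h$ at $w$. By \eqref{EQ:cross}, it also equals $h$ at some point of $C_\tau$. On each $C_s$, the objective $g\cdot b-h$ differs from $\ell-h$ by a constant. Therefore both $M_0(g)$ and $M_\tau(g)$ lie in the convex set $\{\ell=h\}$, and
\begin{equation}\label{EQ:common}
\text{$\xi$ takes a single value $\xi_g$ on $M_0(g)\cup M_\tau(g)$.}
\end{equation}
The map $g\mapsto\xi_g$ is continuous on $G$, because $M_0$ has a closed graph and $C_0$ is compact.

\medskip\noindent\textsc{Step 3: The two functions coincide on $G$.} Every $(K,b)\in M_s(g)$ satisfies $b=(I+K)\xi_g$, so $b\cdot\xi_g=|\xi_g|^2$ by \eqref{EQ:skew}. Thus $\varphi_0$ and $\varphi_\tau$ have the same one-sided derivative at $g$ in the direction $-\xi_g$, namely $-|\xi_g|^2$.

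Given a starting point in $G$, Peano's existence theorem provides a solution of $\dot g(\sigma)=-\xi_{g(\sigma)}$, which we continue as far as possible. Both $\varphi_s$ are locally Lipschitz, so along this solution
\[
\varphi_s(g(\sigma))=\varphi_s(g(0))-\int_0^\sigma|\xi_{g(\sigma')}|^2\,d\sigma',\qquad s\in\{0,\tau\}.
\]
Taking $s=0$, we see that the solution stays in a compact subset of $G$, and so exists for all $\sigma\geq0$. Since $\varphi_0\geq0$, the integral is bounded. Hence $\xi_{g(\sigma_j)}\to0$ for some sequence of times $\sigma_j$. Now, for $(K,b)\in M_s(g)$,
\[
0\leq\varphi_s(g)\leq g\cdot b=g\cdot(I+K)\xi_g.
\]
So both $\varphi_0(g(\sigma_j))$ and $\varphi_\tau(g(\sigma_j))$ tend to zero. Their difference is constant along the solution, and therefore $\varphi_0(g(0))=\varphi_\tau(g(0))$.

\medskip\noindent\textsc{Step 4: The contradiction.} Take any $y\in\R^k$, and put $b_\eta:=\eta(I+K^\circ)y$ for small $\eta>0$. The convex function $f_0$ is finite near the origin, so it has subgradients $g_\eta$ at $b_\eta$ that remain bounded as $\eta\to0$. Then $(K_\eta,b_\eta)\in M_0(g_\eta)$ for some $K_\eta$. Since $\varphi_0(g_\eta)\leq g_\eta\cdot b_\eta\to0$, we have $g_\eta\in G$ for small $\eta$. By Step 3, $\partial\varphi_0(g_\eta)=\partial\varphi_\tau(g_\eta)$. So \eqref{EQ:subdiff} gives $K'_\eta$ with $(K'_\eta,b_\eta)\in M_\tau(g_\eta)$.

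At both of these maximizers, $h$ is at most $g_\eta\cdot b_\eta$, because $\varphi_s\geq0$. Hence they converge to the unique zeros of $h$ in $C_0$ and $C_\tau$, that is, $K_\eta\to K^\circ$ and $K'_\eta\to K^+$. By \eqref{EQ:common},
\[
(I+K_\eta)^{-1}b_\eta=(I+K'_\eta)^{-1}b_\eta.
\]
Dividing by $\eta$ and letting $\eta\to0$ gives $(I+K^+)y=(I+K^\circ)y$. Since $y$ was arbitrary, this contradicts $K^+\neq K^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:minimal}]
\textsc{Step 1: A family of types.} Fix a type in $U$, and choose $a_1,\dots,a_k$ so that its beliefs $\mu_0,\dots,\mu_k$ form a basis of $\R^n$. Every other $\mu_a$ is an affine combination of these. We keep the coefficients of these combinations fixed from now on. A type is then described by the $n\times n$ matrix $W=(W_{i\theta})$, and \eqref{EQ:linear} is linear in this matrix. Let $W^\circ$ be the matrix of the fixed type. Every $W$ close to $W^\circ$ describes a type in $U$, through
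\[
v:=W^{-1}(1,\dots,1)^\top,\qquad\gamma_\theta=1/v_\theta,\qquad\mu_i(\theta)=W_{i\theta}v_\theta.
\]
We may equally describe $W$ by its row $W_0$ and the matrix $D$ of \eqref{EQ:D}.

Let $E$ consist of the first $k$ columns of the matrix $D^\circ$ associated with $W^\circ$. It is invertible, since the kernel of $D^\circ$ is spanned by a strictly positive vector. Consider the family
\[
W_0=(z,W^\circ_{0n}),\qquad D=E\,[\,I+K\mid-b\,],\qquad(z,K,b)\in\R^k\times\mathcal{S}\times\R^k.
\]
It is an affine family that contains $W^\circ$, and its dimension is $k+k(k-1)/2+k=d_n$. We restrict the parameters to an open ball $B$ around those of $W^\circ$, small enough that all its types lie in $U$. The equation $Dv=0$ reads
\begin{equation}\label{EQ:kernel}
(I+K)(v_1,\dots,v_k)^\top=v_nb.
\end{equation}
Consequently,
\begin{equation}\label{EQ:ratio}
\frac{\mu(\theta)}{\mu(n)}=\frac{z_\theta\,\xi_\theta(K,b)}{W^\circ_{0n}}\qquad\text{for }\theta\leq k.
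\end{equation}

\medskip\noindent\textsc{Step 2: If $\mu$ is constant on a segment in $B$, then so are $z$ and $\xi$.} Parametrize the segment as $(z+sz',K+sK',b+sb')$, with $s=0$ at its midpoint. Put $\lambda_\theta:=z'_\theta/z_\theta$, and let $v$ be the vector at the midpoint. Since $\mu(\theta)=W_{0\theta}v_\theta$ is constant, the corresponding vector at $s$ has coordinates $v_\theta/(1+s\lambda_\theta)$ for $\theta\leq k$, and last coordinate $v_n$. So \eqref{EQ:kernel} gives
\[
(I+K+sK')\Bigl(\frac{v_\theta}{1+s\lambda_\theta}\Bigr)_{\theta\leq k}=v_n(b+sb').
\]
This holds on an interval, and hence as an identity of rational functions of $s$.

Suppose that some $\lambda_\theta$ equals $\lambda\neq0$. Multiply the identity by $1+s\lambda$, and let $s\to-1/\lambda$. We obtain $(I+K-K'/\lambda)y=0$, where $y_\theta=v_\theta$ if $\lambda_\theta=\lambda$, and $y_\theta=0$ otherwise. As $y\neq0$ and $K-K'/\lambda\in\mathcal{S}$, this contradicts \eqref{EQ:skew}. So $z'=0$, and then $\xi$ is constant by \eqref{EQ:ratio}.

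\medskip\noindent\textsc{Step 3: A type that lies in the middle of no flat segment.} For $w\in B$, let $h(w)$ be the maximal expected utility of the corresponding type. It is finite by (iii), and it is convex as a maximum of affine functions. A report that is optimal at the midpoint of a flat segment defines a supporting function, and so is optimal on the whole segment. By (i) and Step 2, both $z$ and $\xi$ are therefore constant on every flat segment.

Fix $z$ at its value at the center of $B$. By Lemma \ref{L:twist}, the restriction of $h$ to this slice has an exposed point $w^*$. A flat segment in $B$ with midpoint $w^*$ would lie in the slice. Hence there is no such segment.

\medskip\noindent\textsc{Step 4: Counting.} Suppose that $d<d_n$. By (ii) and (iii), the map $\rho$ sends a small sphere around $w^*$, of dimension $d_n-1\geq d$, continuously into a copy of a subset of $\R^d$. The Borsuk--Ulam theorem states that a continuous map from the $m$-sphere to $\R^m$ takes the same value at some pair of antipodal points \citep[Theorem 2.1.1]{Matousek2003}. So one report is optimal at both $w^*+e$ and $w^*-e$, for some $e\neq0$. Its expected utility is an affine function that lies below $h$, and equals $h$ at these two points. By convexity, the segment between them is flat, contrary to Step 3.
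\end{proof}

\begin{remark}
Continuity of $\rho$ was used only in Step 4. Suppose instead, as in \citet{FrongilloKash2021}, that the set of types who send any given report is cut out by $d$ linear equations in $W$. If $d<d_n$, the set containing $w^*$ again contains a segment in $B$ with midpoint $w^*$. So the same bound holds for this class, with no continuity assumption.
\end{remark}

\begin{remark}
The vector $p$ and the direction of $v$ are characterized by $2(n-1)$ linear equations, namely $W_0\propto p$ and $Dv=0$, and they determine $\mu$. The remaining $d_n-2(n-1)=(n-1)(n-2)/2$ numbers are thus the cost of providing incentives. This cost vanishes only for two states. Even then, Theorem \ref{T:minimal} rules out a rule under which the agent simply announces $\mu(1)$.
\end{remark}

\section{Discussion}\label{S:discussion}

\subsection{Finite menus}

With two states, two lotteries are enough to find the direction of misreporting. One may wonder whether a finite menu can do the same for more states. It cannot, even if we observe how the agent ranks the whole menu.

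\begin{proposition}\label{P:finite}
Let $n\geq3$ and $A=\{a_0,\dots,a_k\}$, and fix finitely many lotteries over actions and acts. There are two linear spanning types who give the same report $p$ to a proper binarized scoring rule and rank these lotteries identically, although $p_1>\mu(1)$ for one of them and $p_1<\mu(1)$ for the other.
\end{proposition}

\begin{proof}
Fix a full-support $p$, and consider the linear spanning types with $W_0=p$. They are parametrized by an open set of matrices $D$ of rank $k$. The vector $v=(1/\gamma_\theta)_\theta$ is determined by $Dv=0$ and $p\cdot v=1$, and $\mu(1)=p_1v_1$. If $v'$ is close to $v$ and $p\cdot v'=1$, then $D-(Dv')p^\top$ is close to $D$ and has $v'$ in its kernel.

Let $S$ be the nonempty set of types with $v_1=1$. The utility difference between two lotteries is an affine function $\alpha+\langle Y,D\rangle$. Suppose that it vanishes on a nonempty relatively open subset of $S$. The set $\{v:p\cdot v=1,\ v_1=1\}$ has dimension $n-2\geq1$. So the function vanishes on the linear space $\{D:Dv=0\}$ for two nonproportional vectors $v$. Each row of $Y$ is then a multiple of both, which gives $Y=0$ and $\alpha=0$.

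Hence there is $D\in S$ at which none of the finitely many nonzero difference functions vanishes. The ranking is constant near this $D$, while $v_1-1$ takes both signs there.
\end{proof}

\subsection{General proxies}

In \citet{Tsakas2025}, a proxy is a variable with values in a finite set $T$ and a known distribution $\nu$, which we take to have full support. The agent has no stakes in it given the state. Her beliefs $\mu_t$ conditional on the values $t\in T$ span $\R^n$. Her actual belief is the one conditional on a known event in $T$, so $\mu=\sum_t\omega_0(t)\mu_t$ for a known probability vector $\omega_0$. The analyst need not control the proxy. Both theorems carry over to this setting.

Choose probability vectors $\omega_1,\dots,\omega_k$ on $T$ such that the mixtures $\mu_i:=\sum_t\omega_i(t)\mu_t$, for $i=0,\dots,k$, are linearly independent. If $|T|=n$, any completion of $\omega_0$ to a basis will do, and otherwise we proceed as in Remark \ref{REM:random}. Suppose that an answer to the orthogonal mechanism leads to action $a_i$ with probability $\alpha_i$, and then to the prize with probability $x_{i\theta}$ at state $\theta$. We now pay the prize at $(\theta,t)$ with probability
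\[
\frac{\min_{t'}\nu(t')}{\nu(t)}\sum_{i=0}^k\alpha_i\,\omega_i(t)\,x_{i\theta}.
\]
Up to a constant and a positive factor, expected utility is again $\sum_{i,\theta}\alpha_ix_{i\theta}\mu_i(\theta)\gamma_\theta$. So Theorem \ref{T:identification} applies.

Conversely, any payments that depend on $(\theta,t)$ give a linear type an expected utility of the form \eqref{EQ:linear}, with $T$ in place of $A$. We can extend $\mu$ to a basis by some of the $\mu_t$, and fix the coefficients of the others as in Step 1 of the proof of Theorem \ref{T:minimal}. This preserves the relation $\mu=\sum_t\omega_0(t)\mu_t$, and the rest of the proof is unchanged. Hence $d_n$ is also the exact minimum for identification by proxy.

\subsection{Beyond expected utility}

Suppose that the agent reduces the orthogonal mechanism to a single distribution over states and payments, but does not evaluate it by expected utility. Her answer has no effect on the distribution of the state. All that it determines is the vector $y$, where $y_\theta$ is her probability of the event that $\theta$ occurs and she wins the prize. Let $\mathcal{Y}$ be the set of attainable vectors. It is compact if the scoring rule is continuous.

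We assume that she maximizes a function $\Phi(y)$ that is differentiable, with strictly positive partial derivatives, on a neighborhood of $\conv\mathcal{Y}$. This allows for smooth preferences in the spirit of \citet{Machina1982}. One example is rank-dependent utility over pairs of a state and a payment, with a weighting function that has a positive derivative.

\begin{proposition}\label{P:nonEU}
Suppose that the scoring rule is continuous and that $\mu_0,\dots,\mu_k$ are linearly independent. Then the agent has an optimal answer, and \eqref{EQ:formula} gives her actual belief at every optimal answer.
\end{proposition}

\begin{proof}
Let $y^*$ maximize $\Phi$ over $\conv\mathcal{Y}$, and put $\gamma:=\nabla\Phi(y^*)$. By the first-order condition, $y^*$ maximizes $\gamma\cdot y$ over $\conv\mathcal{Y}$. Up to a constant, this is the expected utility of an agent with the same beliefs and with stakes $\gamma$. By Theorem \ref{T:identification}, that agent has a unique optimal answer, and it satisfies \eqref{EQ:formula}. So $\gamma\cdot y$ has a unique maximizer in $\mathcal{Y}$, and hence in $\conv\mathcal{Y}$. It follows that $y^*\in\mathcal{Y}$, and that only this answer induces $y^*$.

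In particular, $\Phi$ has the same maximum over $\mathcal{Y}$ as over $\conv\mathcal{Y}$. Thus every optimal answer induces some such $y^*$, and satisfies \eqref{EQ:formula}.
\end{proof}

The analyst therefore need not know or estimate $\Phi$. She does rely on exact optimization, as everywhere in this paper. When the actions move beliefs only slightly, the incentives in the second task are weak, and our results do not address how accurately subjects respond to them.

\end{document}
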